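\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\HH}{\mathcal H^0}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the equivariant Kodaira embedding theorem]
{A short proof of the equivariant Kodaira embedding theorem
for CR manifolds with circle action}
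\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact CR manifold with a transversal CR circle action and a
positive rigid CR line bundle. Hsiao, Li and Marinescu found an asymptotic
expansion for a weighted Fourier--Szeg\H{o} kernel on $X$ and deduced that
the associated Kodaira map is an equivariant embedding. We give short proofs
of both theorems, based on H\"ormander's $L^2$ estimate on the cylinder
$X\times\R$. The proof of the embedding theorem uses no kernel asymptotics.
It also shows that a fixed finite set of Fourier modes suffices for all high
tensor powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{s:intro}

Our aim is to give a short proof of the equivariant Kodaira embedding theorem
of Hsiao, Li and Marinescu \cite{HLM}, and of the kernel expansion from which
they derived it.

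A compact strictly pseudoconvex CR manifold embeds in some $\C^N$ if its
dimension is at least five (Boutet de Monvel \cite{BdM}), or if it has
dimension three and a transversal CR circle action (Lempert \cite{Le}).
When the Levi form is degenerate or indefinite, CR functions may be scarce,
and one looks instead for projective embeddings by sections of a positive line
bundle. Hsiao \cite{Hs} obtained such embeddings under a condition on the Levi
form, through a microlocal analysis of the Szeg\H{o} kernel. In \cite{HLM} the
circle action serves to remove this condition and to make the embedding
equivariant.

We first describe the setting. Let $(X,T^{1,0}X)$ be a compact CR manifold with
$\dim X=2n-1\geq3$, on which $S^1$ acts by CR automorphisms. The generator $T$
of the action is assumed to be transversal:
$\C TX=\C T\oplus T^{1,0}X\oplus T^{0,1}X$. In particular the action is
locally free. By Baouendi, Rothschild and Treves \cite{BRT}, every point is the
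center of a \emph{canonical coordinate patch} $D=B\times(-\varepsilon,\varepsilon)$,
with $B\subset\C^{n-1}$ a ball and coordinates $(z,\theta)$, on which
$T=\pr_\theta$ and $T^{1,0}X$ is spanned by
\begin{equation}\label{e:brt}
Z_j=\frac{\pr}{\pr z_j}-i\frac{\pr\phi}{\pr z_j}(z)\frac{\pr}{\pr\theta},
\qquad j=1,\ldots,n-1,
\end{equation}
for a real smooth function $\phi(z)$.

Let $L$ be a \emph{rigid CR line bundle}: it is given by local frames $s$,
called rigid CR frames, whose transition functions are annihilated by $\db_b$
and $T$. Both operators then act on sections of $L^k$. The rule
$e^{i\theta}\cdot s(x)=s(e^{i\theta}x)$, for small $\theta$, lifts the flow of
$T$ to $L$. Throughout, this lift is $2\pi$-periodic, that is, $L$ is
$S^1$-equivariant. This is the setting of \cite{HLM}: it is explicit in the
published version, and it is equivalent to the Fourier decomposition of
$L^2(X,L^k)$ used in the preprint (see also Example~\ref{ex}).

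Let $h$ be a rigid metric on $L$, so that $|s|_h^2=e^{-2\Phi}$ with $T\Phi=0$.
On a canonical patch, the curvature $R^L$, the Levi form $\LL$ and the global
one-form $\omega_0$ are
\begin{equation}\label{e:forms}
R^L(Z_j,\ol Z_l)=2\frac{\pr^2\Phi}{\pr z_j\pr\ol z_l},\qquad
\LL(Z_j,\ol Z_l)=-\frac{\pr^2\phi}{\pr z_j\pr\ol z_l},\qquad
\omega_0=-d\theta+i(\db\phi-\pr\phi).
\end{equation}
We assume that $L$ is \emph{positive}, meaning $R^L>0$, and we fix any
$\delta_0>0$ such that
\begin{equation}\label{e:delta0}
R^L-2t\LL>0\quad\text{on $X$ for all $|t|\leq\delta_0$}.
\end{equation}
We also fix an invariant Riemannian metric whose Hermitian extension
$\langle\,\cdot\,|\,\cdot\,\rangle$ makes $\C T$, $T^{1,0}X$, $T^{0,1}X$
orthogonal and $T$ a unit vector. Its volume form $dv_X$ and $h$ define the
inner product $(\,\cdot\,|\,\cdot\,)$ of $L^2(X,L^k)$. Determinants of
Hermitian forms on $T^{1,0}X$ are taken with respect to
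$\langle\,\cdot\,|\,\cdot\,\rangle$.

A section $u$ has \emph{weight} $m\in\Z$ if $Tu=imu$. The smooth CR sections of
weight $m$ form a finite dimensional space $\HH_{b,m}(X,L^k)$. Set
\[
\HH_{b,\leq\lambda}(X,L^k)=\bigoplus_{|m|\leq\lambda}\HH_{b,m}(X,L^k),
\]
and write $\Pi_{k,\leq\lambda}$ for the orthogonal projection onto this space.
Given $\delta>0$, choose $\tau_\delta\in C_0^\infty((-\delta,\delta))$ with
$0\leq\tau_\delta\leq1$ and $\tau_\delta=1$ on $[-\delta/2,\delta/2]$. Let
$F_{k,\delta}$ be the operator that multiplies sections of weight $m$ by
$\tau_\delta(m/k)$. The \emph{weighted Fourier--Szeg\H{o} operator} is
\[
P_{k,\delta}=F_{k,\delta}\,\Pi_{k,\leq k\delta}\,F_{k,\delta}.
\]
On a canonical patch $D$ with a rigid CR frame $s$, we denote by
$P_{k,\delta,s}(x,y)$ its kernel with respect to $dv_X$ in the unitary frame
$e^{k\Phi}s^k$. Only compact subsets of $D$ matter, so we shrink $D$ slightly
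and assume that the coordinates and $s$ extend to a neighborhood of $\ol D$.
We write $x=(z,\theta)$ and $y=(w,\theta')$. The first result is
\cite[Theorem 1.1]{HLM}.

\begin{thm}\label{t:kernel}
Let $X$, $L$, $D$, $s$ be as above, let $0<\delta<\delta_0$ and let
$D_0\Subset D$. On $D_0\times D_0$,
\begin{equation}\label{e:kernel}
P_{k,\delta,s}(x,y)=\int_\R e^{ik\varphi(x,y,t)}g(x,y,t,k)\,dt+O(k^{-\infty}),
\end{equation}
and every derivative of the remainder is $O(k^{-\infty})$ as well. The phase
$\varphi$ is smooth on $D\times D\times(-\delta,\delta)$ and satisfies there,
for some $c>0$,
\begin{equation}\label{e:phase}
\begin{gathered}
\varphi(x,x,t)=0,\qquad
d_x\varphi|_{x=y}=-d_y\varphi|_{x=y}=-2\im\db_b\Phi+t\omega_0,\\
\im\varphi\geq c|z-w|^2,\qquad \im\varphi+|\pr_t\varphi|^2\geq c|x-y|^2 .
\end{gathered}
\end{equation}
In particular $\varphi=\pr_t\varphi=0$ exactly when $x=y$. The amplitude
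$g\sim\sum_{j\geq0}k^{n-j}g_j(x,y,t)$ is a classical symbol with compact support
in $D\times D\times(-\delta,\delta)$, and
\begin{equation}\label{e:g0}
g_0(x,x,t)=(2\pi)^{-n}\det(R^L_x-2t\LL_x)\,\tau_\delta(-t)^2,\qquad x\in D_0.
\end{equation}
\end{thm}

Since $\omega_0(T)=-1$, the parameter $t$ corresponds to the weight $m=-kt$.
This explains the factor $\tau_\delta(-t)$. The preprint of \cite{HLM} has
$\tau_\delta(t)$ in this place, which is the same for an even cut-off.
Putting $x=y$ in \eqref{e:kernel} gives the diagonal expansion.

\begin{cor}
For $0<\delta<\delta_0$ there are $b_j\in C^\infty(X)$ such that
$P_{k,\delta}(x,x)\sim\sum_{j\geq0}k^{n-j}b_j(x)$, and
$b_0(x)=(2\pi)^{-n}\int_\R\det(R^L_x-2t\LL_x)\,\tau_\delta(-t)^2\,dt$.
\end{cor}

Next let $f_1,\ldots,f_{d_k}$ be any orthonormal basis of
$\HH_{b,\leq k\delta}(X,L^k)$ in which each $f_j$ has a weight $m_j$. The
\emph{Kodaira map} and the \emph{weighted diagonal action} on
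$\C\mathbb P^{d_k-1}$ are
\begin{gather}
\Phi_{k,\delta}(x)=\big[F_{k,\delta}f_1(x),\ldots,F_{k,\delta}f_{d_k}(x)\big],\notag\\
e^{i\theta}[z_1,\ldots,z_{d_k}]=
\big[e^{im_1\theta}z_1,\ldots,e^{im_{d_k}\theta}z_{d_k}\big].\label{e:action}
\end{gather}
Adding one integer to all the exponents does not change the action, so they
can be made nonnegative. The main theorem is the following.

\begin{thm}\label{t:embed}
Let $X$ be a compact CR manifold with a transversal CR locally free circle
action, and let $L$ be a positive rigid CR line bundle as above. There are
constants $M$ and $k_0$ with the following properties.
\begin{enumerate}
\item[(i)] For all $k\geq k_0$, every finite family of smooth CR sections of
$L^k$ whose span contains $\HH_{b,\leq M}(X,L^k)$ defines a smooth CR embedding
of $X$ in projective space.
\item[(ii)] For all $\delta>0$, all $k\geq\max(k_0,2M/\delta)$ and every basis
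$\{f_j\}$ as above, $\Phi_{k,\delta}:X\to\C\mathbb P^{d_k-1}$ is a smooth CR
embedding with $\Phi_{k,\delta}(e^{i\theta}x)=e^{i\theta}\Phi_{k,\delta}(x)$.
Its image is a CR submanifold on which the action \eqref{e:action} is locally
free.
\end{enumerate}
\end{thm}

Part (ii) is \cite[Theorem 1.3]{HLM}, where $\delta$ is assumed small. Part (i)
adds that the range of weights need not grow with $k$. There is no hypothesis
on the Levi form. For Levi-flat $X$ one thus recovers the $C^\infty$ embeddings
of \cite{HLM}; without a circle action, Ohsawa and Sibony \cite{OS} obtain
embeddings of any prescribed finite smoothness.

The proof rests on one observation. The cylinder $Y=X\times\R$ is a complex
manifold, and a CR section $u$ of weight $m$ extends holomorphically to $Y$ as
$e^{-m\rho}u$, where $\rho$ is the coordinate on $\R$. Multiply the metric of
$L^k$ by $e^{-2\lambda\psi(\rho)}$, where $\psi'=\frac2\pi\arctan$. Because
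$\psi'$ is bounded, the Levi form is absorbed by $kR^L$, and square integrable
holomorphic sections contain only weights $|m|<\lambda$. Because
$\int\sqrt{\psi''}=\infty$, the curvature is a complete K\"ahler metric. Hence
the usual $L^2$ proof of Kodaira's theorem runs on $Y$, and the sections it
produces have bounded weights automatically. Exceptional orbits and pairs of
nearby points need no separate treatment.

Let us compare this with earlier proofs. In \cite{HLM}, Theorem~\ref{t:kernel}
is obtained from the microlocal results of the memoir \cite{Hs}. Immersivity and
injectivity are then extracted from the phase, the latter by a case analysis
of colliding sequences of points. Herrmann, Hsiao and Li \cite{HHL2} extend
this method to $\R$-actions. Hsiao and Yang \cite{HY} treat $\R^m$-actions in
higher codimension, using a scaling limit of the kernel in place of the full
expansion. The work closest to ours is that of Fritsch and Heinzner \cite{FH}.
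They construct equivariant complexifications for general transversal actions,
and $Y$ is the simplest instance. From a weakly negative line bundle on the
quotient complex space they obtain an equivariant embedding by suitable
sections of some tensor power. Here the quotient is never formed, and the
estimate on $Y$ controls both the tensor power and the weights.

Several ingredients of our argument are classical. Potentials that depend on a
single fiber variable go back to Calabi \cite{Ca}. Prescribing jets by weights
with logarithmic poles is the method of Bombieri \cite{Bo} and Demailly
\cite{De92}. Lemma~\ref{l:bergman} is a variant, with a parameter, of the
construction of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, and local
Bergman kernels on canonical patches were used for single Fourier components in
\cite{HHL1}. Apart from the coordinates \eqref{e:brt} and basic analysis, the
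only result we use without proof is the $L^2$ existence theorem for $\db$ on a
complete K\"ahler manifold.

Section~\ref{s:prelim} sets up the cylinder. Theorem~\ref{t:kernel} is proved
in Section~\ref{s:kernel} and Theorem~\ref{t:embed} in Section~\ref{s:embed}.
These two sections are independent: for the embedding theorem one can pass
directly from Section~\ref{s:prelim} to Section~\ref{s:embed}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and the $L^2$ existence theorem}

The letters $c$ and $C$ denote positive constants independent of $k$ and of the
weight $m$. A quantity is $O(k^{-\infty})$ if it is $O(k^{-N})$ for every $N$.
A \emph{classical symbol} $a\sim\sum_jk^{e-j}a_j$ is a family of smooth
functions such that, for each $N$, the difference $a-\sum_{j<N}k^{e-j}a_j$ and
each of its derivatives are locally uniformly $O(k^{e-N})$. Every sequence of
smooth functions $a_j$ arises from such a symbol.

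The Ricci form of a smooth positive volume form on a complex manifold is
$\Ric=-i\pr\db\log\mu$, where $\mu$ is its density in holomorphic coordinates.
A line bundle with local weights $|s|^2=e^{-2\Phi}$ has curvature form
$2i\pr\db\Phi$. Norms of forms are normalized so that the $d\ol z_j$ are
orthonormal for $i\sum dz_j\wedge d\ol z_j$. We use the theorem of H\"ormander
\cite{Ho} and Andreotti--Vesentini \cite{AV} in the form due to Demailly.

\begin{thm}[{\cite[Th\'eor\`emes 4.1 and 5.1]{De82}}]\label{t:L2}
Let $(Y,\omega)$ be a complete K\"ahler manifold, $dV$ a smooth positive volume
form with Ricci form $\Ric$, and $A$ a holomorphic Hermitian line bundle with
curvature form $\Theta$. Let $W$ be locally the sum of a smooth function and a
plurisubharmonic function, and suppose that
\[
\Theta+\Ric+i\pr\db W\geq\omega
\]
in the sense of currents. If $f$ is a smooth $\db$-closed $A$-valued
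$(0,1)$-form for which the right-hand side below is finite, then $\db v=f$ has
a solution with
\[
\int_Y|v|^2e^{-W}dV\leq\int_Y|f|^2_\omega\,e^{-W}dV.
\]
\end{thm}

This is the usual statement for $(\dim Y,1)$-forms, applied to
$A\otimes K_Y^{-1}$ with the metric on $K_Y^{-1}$ given by $dV$.

\subsection{CR manifolds with circle action}

The circle acts unitarily on $L^k$-valued functions and $(0,1)$-forms, and the
action commutes with $\db_b$. So does the orthogonal projection onto weight $m$,
\[
Q_mu=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}(e^{i\theta})^*u\,d\theta ,
\]
and $\norm{u}^2=\sum_m\norm{Q_mu}^2$. On a canonical patch we have
\begin{equation}\label{e:mu}
dv_X=\mu(z)\,d\nu(z)\,d\theta,\qquad \mu=2^{n-1}\det\big(\langle Z_j|Z_l\rangle\big),
\end{equation}
where $d\nu$ is Lebesgue measure. In the unitary frame $e^{k\Phi}s^k$ the
components of $\db_b$ are $\ol Z_j+k\,\pr\Phi/\pr\ol z_j$. Hence, in this frame,
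\begin{equation}\label{e:mode}
\db_b\big(e^{-ikt\theta}u_0(z)\big)=e^{-ikt\theta}\,(\db+k\,\db\Phi_t)u_0,
\qquad \Phi_t:=\Phi+t\phi,\quad t\in\R .
\end{equation}
A CR section of weight $m$ is therefore locally of the form
\begin{equation}\label{e:holo}
e^{im\theta}e^{-k\Phi_t(z)}f(z),\qquad t=-m/k,\quad f\text{ holomorphic}.
\end{equation}
By Montel's theorem the unit ball of $\HH_{b,m}(X,L^k)$ is compact, so this
space is indeed finite dimensional.

\subsection{The cylinder over $X$}\label{s:cyl}

Let $Y=X\times\R$, with coordinate $\rho$ on $\R$, and identify $X$ with
$\{\rho=0\}$. Over a canonical patch the functions
\[
z_1,\ \ldots,\ z_{n-1},\qquad \xi=\theta+i\big(\rho-\phi(z)\big)
\]
form a chart with values in $\C^n$. They are annihilated by the globally
defined rank $n$ bundle $T^{0,1}X\oplus\C(T+i\pr_\rho)$. So these charts make
$Y$ a complex manifold, with this bundle as $T^{0,1}Y$. The transition
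functions of $L$ are holomorphic functions of $z$. Thus $(L,h)$ pulls back to a
holomorphic Hermitian line bundle on $Y$, which we still call $L$. By
\eqref{e:mu}, the volume form $dV=dv_X\,d\rho$ has density $\mu(z)$ in the
chart $(z,\xi)$.

Consider the following global real $(1,1)$-forms on $Y$:
\[
\Omega=2i\pr\db\Phi,\qquad i\pr\db\rho=i\pr\db\phi,\qquad
\Ric=-i\pr\db\log\mu,\qquad \eta=i\,\pr\rho\wedge\db\rho .
\]
The first three involve only $z$ and $dz_j\wedge d\ol z_l$, so they may be
viewed as Hermitian forms on $T^{1,0}X$ over the compact manifold $X$. By
\eqref{e:forms}, the first two are then $R^L$ and $-\LL$. The form $\eta$ is
semipositive with kernel $T^{1,0}X$, so $\Omega+\eta>0$. By \eqref{e:delta0}
and compactness we can fix $c_0>0$ and $k_1\geq1$ such that
\begin{equation}\label{e:c0}
\Omega+2t\,i\pr\db\rho\geq2c_0\Omega\quad\text{for }|t|\leq\delta_0,\qquad
\Ric\geq-c_0k_1\Omega .
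\end{equation}
Put
\[
\psi(\rho)=\frac2\pi\int_0^\rho\arctan r\,dr,\qquad\text{so that}\quad
|\psi'|<1,\quad\psi''=\frac{2}{\pi(1+\rho^2)} .
\]

\begin{lem}\label{l:kahler}
For $k\geq k_1$ and $0<\lambda\leq k\delta_0$, the form
$\gamma_{k,\lambda}=k\Omega+\Ric+2\lambda\,i\pr\db\psi(\rho)$ is a complete
K\"ahler metric on $Y$, and
\begin{equation}\label{e:gamma}
\gamma_{k,\lambda}\geq c_0k\,\Omega+2\lambda\psi''\eta .
\end{equation}
\end{lem}

\begin{proof}
The form is closed, and $i\pr\db\psi(\rho)=\psi'\,i\pr\db\rho+\psi''\eta$. So
\eqref{e:gamma} follows from \eqref{e:c0} with $t=\lambda\psi'/k$. By
\eqref{e:gamma}, the length of a curve is at least a fixed positive multiple of
$\int(1+\rho^2)^{-1/2}|d\rho|$. Hence $\rho$ is bounded on bounded subsets of
$Y$, and these are relatively compact.
\end{proof}

For $\lambda>0$, a section $G$ of $L^k$ over $Y$, and $m\in\Z$, set
\[
\norm{G}_\lambda^2=\int_Y|G|^2_{h^k}\,e^{-2\lambda\psi}dV,\qquad
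N_\lambda(m)=\int_\R e^{-2m\rho-2\lambda\psi(\rho)}d\rho .
\]
We have $\psi(\rho)\leq|\rho|$, and $\psi(\rho)/|\rho|\to1$ as
$|\rho|\to\infty$. Therefore $N_\lambda(m)$ is finite if and only if
$|m|<\lambda$. We let $Q_m$ act on sections over $Y$ for each $\rho$ separately.

\begin{lem}\label{l:fourier}
Let $G$ be a holomorphic section of $L^k$ over $Y$. Then $Q_mG=e^{-m\rho}u_m$
with $u_m\in\HH_{b,m}(X,L^k)$. If $\norm{G}_\lambda<\infty$, then
$G|_X\in\HH_{b,\leq\lambda}(X,L^k)$.
\end{lem}

\begin{proof}
Holomorphy means that $\db_bG=0$ for each $\rho$ and that $(T+i\pr_\rho)G=0$.
Applying $Q_m$ gives $\db_bQ_mG=0$ and $\pr_\rho Q_mG=-mQ_mG$, which is the
first claim. By Parseval's identity,
$\norm{G}^2_\lambda=\sum_mN_\lambda(m)\norm{u_m}^2$. If this sum is finite,
then $u_m=0$ for $|m|\geq\lambda$.
\end{proof}

\section{Szeg\H{o} kernel asymptotics}\label{s:kernel}

This section contains the proof of Theorem~\ref{t:kernel}. We construct local
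Bergman kernels for the weights $\Phi_t$ and take their Fourier transform in
$t$. A spectral gap, which comes from the cylinder, shows that the result is
close to the true kernel. Throughout, $0<\delta<\delta_0$ and
$\Pi=\Pi_{k,\leq k\delta}$.

\subsection{The spectral gap}

\begin{lem}\label{l:gap}
For all $k\geq k_1$ and $u\in C^\infty(X,L^k)$,
\[
\norm{u-\Pi u}^2\leq\frac Ck\norm{\db_bu}^2+\sum_{|m|>k\delta}\norm{Q_mu}^2 .
\]
\end{lem}

\begin{proof}
By orthogonality we may assume that $u$ has weight $m$ with $|m|\leq k\delta$.
Take $\lambda=k\delta_0$, so that $N_\lambda(m)<\infty$. The section
$\widetilde u=e^{-m\rho}u$ is annihilated by $T+i\pr_\rho$. Hence
$\db\widetilde u=e^{-m\rho}\db_bu$ involves only the $d\ol z_j$, and
\eqref{e:gamma} gives
\[
|\db\widetilde u|^2_{\gamma_{k,\lambda}}\leq Ck^{-1}e^{-2m\rho}|\db_bu|^2 .
\]
Theorem~\ref{t:L2}, with $\omega=\gamma_{k,\lambda}$ and $W=2\lambda\psi$,
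provides $v$ such that $\widetilde u-v$ is holomorphic and
$\norm{v}^2_\lambda\leq Ck^{-1}N_\lambda(m)\norm{\db_bu}^2$. By
Lemma~\ref{l:fourier}, $Q_mv=e^{-m\rho}(u-u_m)$ for some
$u_m\in\HH_{b,m}(X,L^k)$. Thus
\[
N_\lambda(m)\norm{u-u_m}^2=\norm{Q_mv}^2_\lambda\leq
Ck^{-1}N_\lambda(m)\norm{\db_bu}^2 .
\]
Since $\norm{u-\Pi u}\leq\norm{u-u_m}$, this proves the lemma.
\end{proof}

\subsection{Local Bergman kernels}

Write $D=B\times(-\varepsilon,\varepsilon)$ and choose a smaller patch
$D_1=B_1\times(-\varepsilon_1,\varepsilon_1)$ with $D_0\Subset D_1\Subset D$.
Put $d=n-1$, $J=[-\delta,\delta]$ and $\zeta=z-w$. By \eqref{e:forms}, the
complex Hessian of $\Phi_t$ is the matrix of $\frac12(R^L-2t\LL)$ in the frame
$Z_j$. It is positive definite on $\ol B$ for $t\in J$.

\begin{lem}\label{l:bergman}
There are a smooth function $E(z,w,t)$ and a classical symbol
$a\sim\sum_jk^{d-j}a_j(z,w,t)$ on $\ol B\times\ol B\times J$, with $a$ and all
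$a_j$ supported in $\{|\zeta|\leq r\}$ for some
$r<\operatorname{dist}(B_1,\pr B)$, such that:
\begin{enumerate}
\item[(a)] $E(w,w,t)=0$, $\ d_zE|_{z=w}=\pr\Phi_t-\db\Phi_t$, and
$\ \re E\leq-c|\zeta|^2$;
\item[(b)] $a_0(w,w,t)=(2\pi)^{-d}\det(R^L-2t\LL)$ at $w$.
\end{enumerate}
Moreover $b=e^{kE}a$ satisfies, uniformly for $z\in B$, $w\in B_1$, $t\in J$:
\begin{enumerate}
\item[(c)] $(\db_z+k\,\db\Phi_t(z))\,b=O(k^{-\infty})$;
\item[(d)] if $u\in L^2(B)$ and $(\db+k\,\db\Phi_t)u=0$, then
\[
\int_Bu(z)\,\ol{b(z,w,t,k)}\,\mu(z)\,d\nu(z)=u(w)+O(k^{-\infty})\norm{u}_{L^2(B)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We work with smooth functions of $(z,w,t)$, for $w\in\ol B$, $t\in J$ and
$|\zeta|\leq2r$. Such a function is \emph{flat} if it vanishes to infinite
order at $\zeta=0$. Every smooth $v$ can be written as
\begin{equation}\label{e:div}
v=v^\flat+\sum_j\zeta_jv_j,
\end{equation}
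with smooth $v_j$, where the Taylor series of $v^\flat$ in $(\zeta,\ol\zeta)$
consists of those terms of the series of $v$ that contain no $\zeta_j$. Indeed,
split the remaining terms according to the first $\zeta_j$ dividing them, and
realize the quotient series by Borel's lemma with parameters $(w,t)$. Note that
$\db_z\ol{v^\flat}$ is flat.

\emph{The phase.} Apply \eqref{e:div} to write
$\Phi_t(z)=\Phi_t^\flat+\sum_j\zeta_jq_j$, and define $E$ by
\[
\ol E=2\Phi_t^\flat-\Phi_t(z)-\Phi_t(w)=\Phi_t(z)-\Phi_t(w)-2\sum_j\zeta_jq_j .
\]
The Taylor series of $\ol{\Phi_t^\flat}$ is
$\sum_\alpha\pr_z^\alpha\Phi_t(w)\zeta^\alpha/\alpha!$. This gives the two
identities in (a), and also
\[
\re E=-\sum_{j,l}\frac{\pr^2\Phi_t}{\pr z_j\pr\ol z_l}(w)\,\zeta_j\ol\zeta_l+O(|\zeta|^3).
\]
At $\zeta=0$ the matrix $H=(H_{jl})=(\pr q_j/\pr\ol z_l)$ equals the complex
Hessian of $\Phi_t$. Fix $r$ so small that $H$ is invertible and
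$\re E\leq-c|\zeta|^2$ for $|\zeta|\leq2r$. By a partition of unity we join $E$
to $-|\zeta|^2$ in the region $r<|\zeta|<2r$. Then (a) holds on all of
$\ol B\times\ol B\times J$. From now on $|\zeta|\leq r$.

\emph{A reproducing formula.} Let $u$ be as in (d), let $w\in B_1$, and put
$U=ue^{k\ol E}$. Then
\begin{equation}\label{e:U}
U|_{z=w}=u(w),\qquad |U|\leq|u|e^{-ck|\zeta|^2},\qquad
\frac{\pr U}{\pr\ol z_l}=-2k\sum_j\zeta_jH_{jl}\,U .
\end{equation}
Take a real cut-off $\chi(\zeta)$ supported in $|\zeta|<r$ and equal to $1$
near $0$, and set
\[
I(v)=\Big(\frac{2k}\pi\Big)^d\int\chi\,v\,U\,d\nu(z),\qquad\text{so that}\quad
|I(v)|\leq Ck^d\sup|v|\,\norm{u}_{L^2(B)} .
\]
We write $\equiv$ for equality up to $O(k^{-\infty})\norm{u}_{L^2(B)}$, and
claim that
\begin{equation}\label{e:repr}
I(\det H)\equiv u(w).
\end{equation}
For $\sigma\geq0$ let $U_\sigma=Ue^{-2k\sigma|\zeta|^2}$ and
$H_\sigma=H+\sigma\,\mathrm{Id}$. This pair again satisfies the last equation in
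\eqref{e:U}. Since $H_\sigma$ is the Jacobian matrix of $q+\sigma\ol\zeta$ with
respect to $\ol z$, its cofactors $\Gamma_{jl}$ satisfy
$\sum_l\pr\Gamma_{jl}/\pr\ol z_l=0$. Consequently
\[
\frac{\pr}{\pr\sigma}\big(U_\sigma\det H_\sigma\big)
=U_\sigma\Big(\sum_j\Gamma_{jj}-2k|\zeta|^2\det H_\sigma\Big)
=\sum_{j,l}\frac{\pr}{\pr\ol z_l}\big(U_\sigma\Gamma_{jl}\ol\zeta_j\big).
\]
Let $I_\sigma=(2k/\pi)^d\int\chi\,U_\sigma\det H_\sigma\,d\nu$. As $d\chi$
vanishes near $\zeta=0$, integration by parts gives
\[
|dI_\sigma/d\sigma|\leq Ck^d(1+\sigma)^{d}e^{-ck(1+\sigma)}\norm{u}_{L^2(B)} .
\]
For fixed $k$ we have $I_\sigma\to u(w)$ as $\sigma\to\infty$, because
$(2k\sigma/\pi)^de^{-2k\sigma|\zeta|^2}$ is an approximate identity.
Integrating over $0\leq\sigma<\infty$ proves \eqref{e:repr}.

\emph{The amplitude.} Given a smooth $v$, apply \eqref{e:div} to $v/\mu$ to get
$v=\mu\,(v/\mu)^\flat+\sum_j\zeta_jv_j$. By \eqref{e:U},
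$\zeta_jU=-(2k)^{-1}\sum_l(H^{-1})_{lj}\,\pr U/\pr\ol z_l$. We integrate by
parts. The terms containing $d\chi$ are exponentially small, so
\[
I(v)\equiv I\big(\mu\,(v/\mu)^\flat\big)+k^{-1}I(v'),\qquad
v'=\frac12\sum_{j,l}\frac{\pr}{\pr\ol z_l}\big((H^{-1})_{lj}v_j\big).
\]
Define $v^{(0)}=\det H$, $v^{(j+1)}=(v^{(j)})'$ and
$\alpha_j=(v^{(j)}/\mu)^\flat$. These functions depend on neither $k$ nor $u$.
Starting from \eqref{e:repr} we obtain, for every $N$,
\[
u(w)\equiv I\Big(\mu\sum_{j<N}k^{-j}\alpha_j\Big)+k^{-N}I(v^{(N)}).
\]
Choose $\alpha\sim\sum_jk^{-j}\alpha_j$ and put $a=(2k/\pi)^d\chi\,\ol\alpha$.
Then $I(\mu\alpha)\equiv u(w)$, which is (d). At $\zeta=0$ we have
$\alpha_0=\det H/\mu=4^{-d}\det(R^L-2t\LL)$ by \eqref{e:mu}, which is (b).
Finally,
\[
(\db_z+k\,\db\Phi_t)b=e^{kE}\Big(2ka\,\db_z\ol{\Phi_t^\flat}+\db_za\Big).
\]
The functions $\db_z\ol{\Phi_t^\flat}$ and $\db_za_j$ are flat, and
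$|\zeta|^Ne^{-ck|\zeta|^2}=O(k^{-N/2})$. This proves (c).
\end{proof}

\subsection{The kernel on a canonical coordinate patch}

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
Choose $\chi_1\in C_0^\infty((-\varepsilon,\varepsilon))$ equal to $1$ near
$[-\varepsilon_1,\varepsilon_1]$, and $\chi_2\in C_0^\infty(D_1)$ equal to $1$
near $\ol{D_0}$. Define
\[
\varphi=-t(\theta-\theta')-iE(z,w,t),\qquad
g=\frac k{2\pi}\,\chi_1(\theta)\chi_2(y)\,\tau_\delta(-t)^2\,a(z,w,t,k).
\]
Since $E$ vanishes for $z=w$, each of its $t$-derivatives is $O(|\zeta|)$. In
particular $|\theta-\theta'|\leq|\pr_t\varphi|+C|\zeta|$. Together with
\eqref{e:forms} and Lemma~\ref{l:bergman}(a),(b), this gives \eqref{e:phase}
and \eqref{e:g0}. It remains to prove \eqref{e:kernel}.

We identify sections over $D$ with functions by means of the unitary frame. All
estimates below are uniform in $y\in D_1$. For $(z,\theta)\in B\times\R$ put
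\[
K^0_y(z,\theta)=\frac k{2\pi}\int_\R e^{-ikt(\theta-\theta')}\,
\tau_\delta(-t)^2\,b(z,w,t,k)\,dt,\qquad K_y=\chi_1(\theta)K_y^0 .
\]
Then $K_y$ is a smooth section with compact support in $D$, and for $y\in D_0$
it is the integral in \eqref{e:kernel}. We compare it with
\[
P_y=\sum_j\tau_\delta(m_j/k)^2\,\ol{f_j(y)}\,f_j\in\HH_{b,\leq k\delta}(X,L^k),
\]
whose value at $x\in D$ is $P_{k,\delta,s}(x,y)$.

\emph{Step 1: $K_y$ is almost CR.} We have
\[
|\pr_t^Nb|\leq C_Nk^d(1+k|\zeta|)^Ne^{-ck|\zeta|^2}\leq C'_Nk^{d+N/2}.
\]
Integrating by parts $N$ times in $t$, we get
\[
|K_y^0|+|\pr_\theta K_y^0|\leq C_Nk^{n+1}\big(\sqrt k\,|\theta-\theta'|\big)^{-N}.
\]
On the support of $1-\chi_1$ the quantity $|\theta-\theta'|$ is bounded below.
Hence $\chi_1'K_y^0=O(k^{-\infty})$, and \eqref{e:mode} and
Lemma~\ref{l:bergman}(c) give
\begin{equation}\label{e:almostCR}
\norm{\db_bK_y}=O(k^{-\infty}).
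\end{equation}
For the same reason, $(1-\chi_1)K^0_y$ and its $\theta$-derivative are
$O(k^{-\infty})$ in $L^1(\R,d\theta)$, uniformly in $z$.

\emph{Step 2: the Fourier components of $K_y$.} By the last remark and Fourier
inversion for $K_y^0$,
\[
\int_\R K_y(z,\theta)e^{-im\theta}d\theta
=e^{-im\theta'}\tau_\delta(m/k)^2\,b(z,w,-m/k,k)+\frac{O(k^{-\infty})}{1+|m|}
\]
uniformly in $m$ and $z$. The first term on the right is read as $0$ if
$|m|>k\delta$. A smooth section $u$ of weight $m$ equals $e^{im\theta}u_0(z)$
on $D$, with $\norm{u_0}_{L^2(B)}\leq C\norm u$. Therefore
\begin{equation}\label{e:pair}
(u\,|\,K_y)=\tau_\delta(m/k)^2e^{im\theta'}
\int_Bu_0\,\ol{b(z,w,-m/k,k)}\,\mu\,d\nu+\frac{O(k^{-\infty})}{1+|m|}\norm u .
\end{equation}
For $|m|>k\delta$, the choice $u=Q_mK_y$ gives
$\norm{Q_mK_y}=O(k^{-\infty})/(1+|m|)$. With \eqref{e:almostCR} and
Lemma~\ref{l:gap} we conclude that $\norm{K_y-\Pi K_y}=O(k^{-\infty})$.

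Now let $|m|\leq k\delta$ and $u\in\HH_{b,m}(X,L^k)$. By \eqref{e:mode},
Lemma~\ref{l:bergman}(d) applies to $u_0$ with $t=-m/k$, and \eqref{e:pair}
becomes
\[
(u\,|\,\Pi K_y)=\tau_\delta(m/k)^2u(y)+O(k^{-\infty})\norm u
=(u\,|\,P_y)+O(k^{-\infty})\norm u .
\]
Take $u=Q_m(\Pi K_y-P_y)$ and sum over the at most $2k\delta+1$ values of $m$.
This gives $\norm{\Pi K_y-P_y}=O(k^{-\infty})$, and hence
\begin{equation}\label{e:L2}
\norm{P_y-K_y}=O(k^{-\infty}).
\end{equation}

\emph{Step 3: derivatives.} For $t\in J$, the function $k\Phi_t$ varies by
$O(1)$ on balls of radius $1/k$. So \eqref{e:holo} and Cauchy's inequalities on
such balls give $|\pr^\alpha u(x)|\leq C_\alpha k^{d+|\alpha|}\norm u$ for
$x\in D_1$, $u\in\HH_{b,m}(X,L^k)$, $|m|\leq k\delta$ and $k$ large. Taking the
supremum over unit vectors $u$ and summing over $m$, we get
\[
\sum_j|\pr^\alpha f_j(x)|^2\leq C_\alpha k^{2d+2|\alpha|+1}.
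\]
By the Cauchy--Schwarz inequality, each derivative of $P_y(x)$ in $(x,y)$ is
bounded on $D_1\times D_1$ by a power of $k$. The same is evident for $K_y(x)$.
Thus
\[
R(x,y)=\chi_2(x)\chi_2(y)\big(P_y(x)-K_y(x)\big)
\]
has polynomial growth in each Sobolev norm, while $\norm R_{L^2}=O(k^{-\infty})$
by \eqref{e:L2}. The inequality $\norm R_{H^N}^2\leq\norm R_{L^2}\norm R_{H^{2N}}$
shows that $R=O(k^{-\infty})$ in every Sobolev norm, and so in every $C^N$ norm.
This proves \eqref{e:kernel}.
\end{proof}

\section{Equivariant Kodaira embedding}\label{s:embed}

We now prove Theorem~\ref{t:embed}, using only Section~\ref{s:prelim}.

\begin{lem}\label{l:jets}
There are $M$ and $k_0$ with the following property. For $k\geq k_0$ and
distinct points $p,p'\in X$, any two $1$-jets of local holomorphic sections of
$L^k\to Y$ at $p$ and $p'$ are the jets of one holomorphic section $G$ over $Y$
with $G|_X\in\HH_{b,\leq M}(X,L^k)$.
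\end{lem}

\begin{proof}
Choose finitely many holomorphic charts $\kappa$ of $Y$, each mapping an open
subset of $\{|\rho|<1\}$ onto the ball of radius $3$ in $\C^n$, such that the
sets $\{|\kappa|<1\}$ cover $X$. Let $0\leq\chi\leq1$ be a smooth function
supported in the unit ball of $\C^n$ and equal to $1$ near $0$. For $p\in X$
take one of these charts with $|\kappa(p)|<1$ and put
\[
\ell_p=\chi\big(\kappa-\kappa(p)\big)\log|\kappa-\kappa(p)|^2\leq0,
\]
extended by zero to $Y$. The fixed function $\chi\log|\cdot|^2$ on $\C^n$ has
compact support, is plurisubharmonic near $0$, and is smooth elsewhere. So its
complex Hessian is bounded below. On each compact set $\{|\kappa|\leq2\}$ the
Euclidean metric is comparable to $\Omega+\eta$. Hence there is $C_1>0$,
independent of $p$ and $p'$, such that $\ell=(n+1)(\ell_p+\ell_{p'})$ satisfies
\[
i\pr\db\ell\geq-C_1(\Omega+\eta),\qquad \operatorname{supp}\ell\subset\{|\rho|<1\}.
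\]
Set $M=\pi C_1$ and $k_0=\max(k_1,\,M/\delta_0,\,2C_1/c_0)$, and let
$k\geq k_0$. For $|\rho|\leq1$ we have $\psi''\geq1/\pi$, so \eqref{e:gamma}
gives $\frac12\gamma_{k,M}\geq C_1(\Omega+\eta)$ there. With $W=2M\psi+\ell$ it
follows that
\[
k\Omega+\Ric+i\pr\db W=\gamma_{k,M}+i\pr\db\ell\geq\tfrac12\gamma_{k,M}
\quad\text{on }Y .
\]
By Lemma~\ref{l:kahler}, Theorem~\ref{t:L2} applies with
$\omega=\frac12\gamma_{k,M}$.

Let $u$ be a smooth compactly supported section of $L^k$ over $Y$ which is
holomorphic near $p$ and $p'$ and has the given jets. The form $\db u$ has
compact support and vanishes near the poles of $W$, so its weighted norm is
finite. We obtain $v$ with
\[
\db v=\db u,\qquad\int_Y|v|^2_{h^k}\,e^{-2M\psi-\ell}\,dV<\infty .
\]
Near $p$, the section $v$ is holomorphic and
$|v|^2|\kappa-\kappa(p)|^{-2n-2}$ is integrable. Hence the $1$-jet of $v$
vanishes at $p$, and likewise at $p'$. So $G=u-v$ is holomorphic and has the
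given jets. Since $\ell\leq0$ we have $\norm G_M<\infty$, and
Lemma~\ref{l:fourier} gives $G|_X\in\HH_{b,\leq M}(X,L^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
(i) Let $M$ and $k_0$ be as in Lemma~\ref{l:jets}, let $k\geq k_0$, and let
$\Psi$ be the map to $\C\mathbb P^N$ defined by the given family. For any
$p\neq p'$, the span of the family contains a section that vanishes at $p'$ but
not at $p$. So $\Psi$ is everywhere defined and injective. It is smooth and CR,
since its affine components are quotients of smooth CR sections.

Let $\kappa$ be a holomorphic chart of $Y$ centered at $p\in X$, and let $s$ be
a rigid CR frame near $p$. The lemma gives sections $G_0,G_1,\ldots,G_n$ whose
$1$-jets at $p$ are those of $s^k,\kappa_1s^k,\ldots,\kappa_ns^k$. The map
$(G_1/G_0,\ldots,G_n/G_0)$ has differential $d\kappa$ at $p$, which is
injective on $T_pX$. Near $p$, its restriction to $X$ is $\Psi$ followed by a
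linear projection. So $\Psi$ is an immersion, and hence an embedding because
$X$ is compact.

At each point, $d\Psi(\C TX)\cap T^{1,0}\C\mathbb P^N$ meets its conjugate
trivially inside a space of dimension $2n-1$, so it has dimension at most $n-1$.
It contains $d\Psi(T^{1,0}X)$, and therefore equals it. Thus $\Psi(X)$ is a CR
submanifold and $\Psi$ is a CR isomorphism onto it.

(ii) If $k\geq2M/\delta$, then $\HH_{b,\leq M}(X,L^k)$ is contained in
$\HH_{b,\leq k\delta}(X,L^k)$, and $F_{k,\delta}$ is the identity on it. So (i)
applies to the family $F_{k,\delta}f_j$. Since $F_{k,\delta}f_j$ has weight
$m_j$,
\[
(F_{k,\delta}f_j)(e^{i\theta}x)=e^{im_j\theta}\,\Lambda\big((F_{k,\delta}f_j)(x)\big),
\]
where $\Lambda:L^k_x\to L^k_{e^{i\theta}x}$ is the lifted action of
$e^{i\theta}$. This linear isomorphism does not depend on $j$, so
$\Phi_{k,\delta}(e^{i\theta}x)=e^{i\theta}\Phi_{k,\delta}(x)$. The action on
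the image is conjugate to the action on $X$, and so it is locally free.
\end{proof}

We end with an example showing that $M$ must depend on the action, and that the
periodicity of the lift to $L$ is needed.

\begin{ex}\label{ex}
Let $S$ be a compact complex manifold with a positive line bundle $L$, and pull
$L$ back to $X=S\times S^1$. Let the circle act on the second factor by
$\zeta\mapsto e^{ir\theta}\zeta$, where $r\geq1$ is an integer. Then
$Y\cong S\times\C^*$. The space $\HH_{b,m}(X,L^k)$ equals
$H^0(S,L^k)\,\zeta^{m/r}$ if $r$ divides $m$, and is zero otherwise. So for
large $k$ the space $\HH_{b,\leq M}(X,L^k)$ embeds $X$ exactly when $M\geq r$.

Now twist $L$ by a flat unitary line bundle on $S^1$ whose holonomy is not a
root of unity. The result is positive and has rigid CR frames, but the lifted
flow is not periodic. For every $k\geq1$ and $m\in\Z$, the equation $Tu=imu$
then has only the zero solution.
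\end{ex}

\end{document}
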